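# A short proof of the Bauer–Pignatelli theorem on surfaces with $K^2=8$, $p_g=4$ and a canonical involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Pignatelli showed that regular surfaces with $K^2=8$, $p_g=4$ and a canonical involution form six unirational families. We give a short proof that uses no earlier classification of surfaces of general type. An anticanonical divisor on the quotient lets us smooth the canonical model together with its involution. It then suffices to treat surfaces with ample canonical class, and one formula gives all six dimensions.

## 1. Statement and background

Throughout, $S$ is a minimal complex surface of general type with $K_S^2=8$, $p_g=4$, $q=0$. Its canonical model is $X$, and $\mathfrak M$ is the moduli space of such surfaces. An involution $i$ of $S$ is *canonical* if the canonical map factors through it. Let $\tau$ be its number of isolated fixed points. On $Q=\mathbb P^1\times\mathbb P^1$, a "fibre" is a curve of type $(0,1)$.

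**Theorem** (Bauer–Pignatelli [BP]).

1. A canonical involution has $\tau\in\{0,2,4,20\}$.
2. If $\tau=20$, the canonical map is a $(\mathbb Z/2)^2$-cover of a quadric, and the other two involutions have $\tau=0$.
3. The surfaces with a canonical involution form six disjoint, closed, irreducible, unirational subvarieties of $\mathfrak M$. Their dimensions, and their general members as double covers, are given in the table below.
4. Exactly two of them, $\mathcal M_4^{\rm DV}$ and $\mathcal M_4^{(2)}$, are irreducible components of $\mathfrak M$.
5. There are exactly three homeomorphism types: that of $\mathcal M_0^{\rm div}$, that of $\mathcal M_4^{\rm DV}$, and that of the other four families.

| | Family | $\tau$ | dim | Base | Branch curve |
|---|---|---|---|---|---|
| I | $\mathcal M_0^{\rm div}$ | 0 | 29 | del Pezzo, degree 1 | class $-6K$ |
| II | $\mathcal M_0$ | 0 | 28 | $Q$ | type $(8,10)$, eight quadruple points |
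| III | $\mathcal M_2^{(0)}$ | 2 | 32 | del Pezzo, degree 5 | class $-4K$, two $(3,3)$-points |
| IV | $\mathcal M_2^{(1)}$ | 2 | 33 | $Q$ | a fibre, plus an $(8,9)$-curve with six quadruple points, two of them consecutive along the fibre |
| V | $\mathcal M_4^{\rm DV}$ | 4 | 38 | $Q$ | a quadrilateral of lines, plus an $(8,8)$-curve with quadruple points at the vertices |
| VI | $\mathcal M_4^{(2)}$ | 4 | 34 | $Q$ | four fibres, plus a $(6,10)$-curve with two triple points on each |

Proposition 3 gives a double cover description of every member. In §8 we check that $\mathcal M_4^{(2)}$ consists of all the surfaces with a genus 2 pencil, as in [BP].

**Previous work.** The only proof I know is that of [BP]. Later papers build on the result [CLP, Mu] or follow its method [L]. That proof uses Horikawa's classification for $\tau=20$ and adjunction for $\tau=0,2$. For $\tau=4$ it needs:

- the classification of non-birational bicanonical maps [CFM];
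- the structure theorem for genus 2 fibrations [CP], followed by an analysis of four strata and their gluing;
- deformation computations of Supino [Su] and Bauer, and a theorem of Xiao on fundamental groups.

**What is new.** None of these classification or deformation results is used here. The main new step is the smoothing result, Proposition 5, which deals with the singular members of all six families at once. The case $\tau=4$ is separated into its two types by Riemann–Roch and a parity argument. All dimensions come from formula (4).

The numerical set-up and the use of adjunction come from [BP], who credit Reid. Reducing disjoint $(-2)$-curves modulo 2 is a standard device [DMP]. Killing obstructions with an anticanonical section is familiar from degenerations of del Pezzo surfaces [HP].

**Two points about the statement.** First, the last item of the theorem in the arXiv version of [BP] names $\mathcal M_4^{(2)}$ where, as their remarks show, $\mathcal M_4^{\rm DV}$ is meant. Part 5 proves the intended assertion and refutes the misprinted one.

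Second, each family must be understood as the closure of its general members. In §8 we construct a special double cover that fits row II but lies in $\mathcal M_0^{\rm div}$.

**Standard tools.** We use the Hodge index theorem ("Hodge"), the cone theorem, Kawamata–Viehweg vanishing, Bombieri's theorem that $|2K_S|$ is free when $K_S^2\ge5$, and Freedman's theorem. Superscripts $\pm$ denote eigenspaces of $i$. We also use the following general facts; see [C].

- **(D1)** Canonical models with an involution have a coarse moduli space, finite over $\mathfrak M$. In a connected family, the minimal models are diffeomorphic by maps preserving the canonical class.
- **(D2)** Every component of $\mathfrak M$ has dimension at least $-\chi(T_S)=10\chi(\mathcal O_S)-2K_S^2=34$. Also $\dim_{[S]}\mathfrak M\le h^1(T_S)$.
- **(D3)** If $H^2(X,T_X)^+=0$, the deformations of $(X,i)$ are unobstructed and induce all equivariant deformations of the singularities of $X$. This follows by taking invariants in the local-to-global Ext sequence.

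## 2. Proof of parts 1 and 2

An involution is canonical exactly when it acts on $H^0(K_S)$ by a scalar $\pm1$, its *sign*. Let $R$ be its fixed curve. It acts on the fibre of $K_S$ by $-1$ along $R$ and by $+1$ at isolated fixed points. So for sign $+$ the curve $R$ lies in the base locus of $|K_S|$, and for sign $-$ the isolated fixed points do.

Let $\epsilon:\hat S\to S$ blow up the isolated fixed points, and let $\pi:\hat S\to W=\hat S/i$ be the quotient map. The surface $W$ is smooth, and we write $K=K_W$. The branch curve is a smooth divisor
$$B=\Delta+A\sim2\delta,\qquad A=A_1+\dots+A_\tau,$$
where $\Delta$ is the image of $R$ and the $A_j$ are $(-2)$-curves. Put
$$H=K+\tfrac12\Delta,\qquad L=H-\tfrac12A=K+\delta-A.$$
Then $\pi^*H=\epsilon^*K_S$. So $H$ is nef, $H^2=4$ and $HA_j=0$. Since $L$ is integral,
$$2HC\equiv AC\pmod 2\quad\text{for every curve }C.\tag{1}$$
Moreover $5=\chi(\mathcal O_S)=2\chi(\mathcal O_W)+\frac12\delta(K+\delta)$.

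**Sign $-$.** Here $p_g(W)=q(W)=0$, so $\delta(K+\delta)=6$. This gives the first two formulas below. The third follows from Riemann–Roch and vanishing, since $K+\delta=H+\frac12A$:
$$KH=-2-\tfrac\tau2,\qquad K_SR=H\Delta=12+\tau,\qquad h^0(2K_S)^-=h^0(2K+\delta)=2-\tfrac\tau2.\tag{2}$$
Hence $\tau\in\{0,2,4\}$. As $KH<0$ and $q(W)=0$, the surface $W$ is rational.

**Canonical pencils.** Suppose the canonical image is a curve. We show that $S$ then has only one canonical involution, of sign $-$.

As $q=0$, we have $|K_S|=|3F|+V$ with $|F|$ a pencil and $V$ fixed. Then $K_SF\le2$, and Hodge and adjunction give $F^2=0$ and $g(F)=2$. The hyperelliptic involution $j$ of this fibration is canonical of sign $-$.

Let $i\ne j$ be another canonical involution. It preserves a general $F$, and both $F/i$ and $F/ij$ are elliptic. The divisor $V|_F$ is the divisor of an $i$-eigenform, so it is the ramification divisor of one of these two quotient maps. It is thus a reduced canonical divisor, and contains no Weierstrass point. Hence the horizontal part $R'$ of the fixed curve of $j$ has no component in $V$. This gives $K_SR'\ge3FR'=18$, whereas (2) gives $K_SR'\le16$.

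**Sign $+$.** By the above, the canonical map $\varphi$ has a surface $\Sigma$ as its image, and $\deg\varphi\cdot\deg\Sigma\le8$. Since $p_g(W)=4$, the surface $W$ is not birational to a surface of degree at most 4 in $\mathbb P^3$. So $\deg\varphi=4$ and $\Sigma$ is a quadric. Equality in the degree bound forces $|K_S|$ to be free. Hence $R=0$ and $5=10-\tau/4$, that is, $\tau=20$.

Let $C\cong\mathbb P^1$ be a general plane section of $\Sigma$, and put $D=\varphi^{-1}(C)$. The map $D\to D/i$ is étale. So every nontrivial local monodromy of $D\to C$ is a product of two disjoint transpositions, and the monodromy group, being transitive, is the Klein four-group. By Bertini's theorem applied to the Galois closure, $\varphi$ has the same monodromy group. Thus $\varphi$ is Galois with group $(\mathbb Z/2)^2$.

The other two involutions have sign $-$ because $\Sigma$ is rational. They have $\tau=0$ because $|K_S|$ is free. This proves parts 1 and 2. ∎

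If $S$ has two canonical involutions, its canonical image is a surface. They generate a group of order at most $\deg\varphi\le4$, hence a Klein group, which contains an involution of sign $+$. Therefore:

$(\ast)$ *If $S$ has two canonical involutions of sign $-$, both have $\tau=0$.*

From now on a *pair* is $(S,i)$, or equivalently $(X,i)$, with $i$ canonical of sign $-$. Every surface in the theorem underlies a pair. Let $\mathfrak N$ be the moduli space of the pairs $(X,i)$.

## 3. Six numerical types

A *model* of a pair is a smooth surface $P$ with a birational morphism $W\to P$ that contracts only curves orthogonal to $H$.

Let $E$ be a $(-1)$-curve with $HE=0$. By Hodge,
$$\Big(E+\tfrac12\sum(EA_j)A_j\Big)^2=-1+\tfrac12\sum(EA_j)^2<0.$$
Since $EA$ is even by (1), $E$ misses $A$. By induction, on every model the $A_j$ remain disjoint $(-2)$-curves missing $\Delta$, and $H$ descends.

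We keep the same letters for the images of our divisors on a model. The curve $\Delta\sim2H-2K$ is reduced but may be singular. Formula (1) and the values of $H^2$ and $KH$ are unchanged. With $N=K+2H$ we have
$$H(K+H)=2-\tfrac\tau2,\qquad(K+H)^2=K^2-\tau,\qquad N^2=K^2+8-2\tau.\tag{3}$$

**Lemma 1.** Let $D$ be a nef and big integral divisor on a smooth rational surface, with $(KD)^2<8D^2$. If $DE>0$ for every $(-1)$-curve $E$, then $K+D$ is nef.

*Proof.* Hodge gives $K^2<8$. So every $K$-negative extremal ray is spanned by a $(-1)$-curve $E$, and $(K+D)E\ge0$. Apply the cone theorem. ∎

**Lemma 2.** On a smooth rational surface, a nef integral divisor $D$ with $D^2=0$ and $KD=-2m<0$ is equivalent to $mF$, where $F$ is the fibre of a ruling.

*Proof.* By Riemann–Roch, $D$ moves. A moving irreducible component $F$ has $DF=0$, so it is proportional to $D$ by Hodge. Then $F^2=0$ and $KF=-2$. ∎

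Choose a model $P$ containing no $(-1)$-curve orthogonal to $H$. By Lemma 1, $N$ is nef on $P$. If $H$ is integral, then $K+H$ is nef too.

**Proposition 3.** The model $P$ has one of the following types, where $F$ is the fibre of a ruling. In particular $K^2\ge0$, so $|-K_P|\neq\emptyset$ by Riemann–Roch.

| Type | $\tau$ | $K^2$ | $2H$ | $\Delta$ |
|---|---|---|---|---|
| I | 0 | 1 | $-4K$ | $-6K$ |
| II | 0 | 0 | $2F-2K$ | $2F-4K$ |
| III | 2 | 1 | $N-K$ | $N-3K$ |
| IV | 2 | 2 | $F-2K$ | $F-4K$ |
| V | 4 | 4 | $-2K$ | $-4K$ |
| VI | 4 | 0 | $4F-K$ | $4F-3K$ |

In type III there is a birational morphism $\sigma:P\to P_1$ onto a weak del Pezzo surface of degree 5, with $N=-\sigma^*K_{P_1}$. Its total exceptional divisors can be numbered so that $A_1=E_1-E_2$ and $A_2=E_3-E_4$.

*Proof.* **Case $\tau=0$.** Here $H$ is integral, so $K+H$ is nef. By (3) and Hodge, $0\le K^2\le1$. If $K^2=1$, equality in Hodge gives $H=-2K$. If $K^2=0$, Lemma 2 gives $K+H=F$.

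**Case $\tau=2$.** By (2), $2K+\delta$ is effective. It has degree $-1$ on each $A_j$, so there is an effective divisor $G\sim2K+\delta-A=K+L$. Thus $0\le NG=K^2-1$, while (3) and Hodge give $K^2\le2$.

Contract $(-1)$-curves orthogonal to $N$ as long as possible, obtaining $\sigma:P\to P_1$ with $N=\sigma^*N_1$. We have $N^2=K^2+4$ and $KN=K^2-6$, so $K_{P_1}+N_1$ is nef by Lemma 1.

If $K^2=2$, Hodge gives $K_{P_1}^2\le16/6$. So $P_1=P$, and Lemma 2 gives $K+N=F$.

If $K^2=1$, then $N_1(K_{P_1}+N_1)=0$. So $N_1=-K_{P_1}$, and $K_{P_1}^2=5$. Now
$$2G+A\sim K+N\sim E_1+\dots+E_4.$$
The last divisor does not move, so it equals $2G+A$. Each $A_j$ is therefore an exceptional $(-2)$-curve, of the form $E_a-E_b$. Reducing modulo 2 shows that the two pairs of indices are disjoint.

**Case $\tau=4$.** Here $K^2=N^2\ge0$. If $K^2=0$, then $KN=-8$, and $N=4F$ by Lemma 2.

Otherwise $N$ is nef and big, so $0\le h^0(K+N)=K^2-3$. Thus $\operatorname{Pic}P$ is a unimodular lattice of rank at most 7. The four $A_j$ span a totally isotropic subspace modulo 2, so they are dependent modulo 2. If a sum of $k>0$ of them equals $2D$, then $KD=0$, so $D^2=-k/2$ is even and $k=4$. Hence $H=L+\frac12A$ is integral and $K+H$ is nef. Since $H(K+H)=0$, Hodge gives $H=-K$. ∎

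## 4. Smoothing

Call a pair *ample* if $K_S$ is ample, that is, if $X=S$. We use the standard decomposition for a double cover,
$$\pi_*(\Omega^1_{\hat S}\otimes K_{\hat S})=\Omega^1_W(\log B)(K)\ \oplus\ \Omega^1_W(K+\delta),$$
whose first summand is the invariant part.

**Lemma 4.** If $|-K_W|\ne\emptyset$, then $H^2(X,T_X)^+=0$.

*Proof.* Reflexive 1-forms on a quotient singularity extend to a resolution [St]. By Serre duality, $H^2(X,T_X)^+$ is therefore dual to $H^0(\Omega_S^1\otimes K_S)^+$. This space embeds in $H^0(\Omega_W^1(\log B)(K))$. Multiplication by an anticanonical section embeds the latter in $H^0(\Omega^1_W(\log B))$.

By the residue sequence, the last space is zero if the components of $B$ have linearly independent classes. They are disjoint, so it suffices to show that none has square zero. Such a component $C\subset\Delta$ would be nef, with $HC>0$ by Hodge. Then $0=\Delta C=2HC-2KC$ gives $KC>0$. This is impossible, since $-K$ is effective. ∎

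**Proposition 5.** Ample pairs are dense in $\mathfrak N$.

*Proof.* **Step 1: pairs with $|-K_W|\ne\emptyset$ are dense.** By Proposition 3, any given pair has a model with an effective anticanonical divisor. Choose such a model $P$ of largest Picard number, and let $Z\in|-K_P|$.

The map $W\to P$ is an isomorphism near $Z$. Otherwise it would factor through the blow-up of a point of $Z$, which again has an effective anticanonical divisor. Hence $\Delta\subset P$ is smooth at every point of $\Delta\cap Z$.

At a point of $R$, all anti-invariant sections of $2K_S$ vanish. Since $|2K_S|$ is free, some invariant section does not. The invariant sections are those of $2H$, so $|2H|$ has no base point on $\Delta$. Choose $M\in|2H|$ missing the singular points of $\Delta$.

Consider the pencil $\Delta_t$ spanned by
$$\Delta_0=\Delta\qquad\text{and}\qquad 2Z+M.$$
The curve $\Delta_0$ is smooth at every base point and misses $A$. By Bertini, the general $\Delta_t$ is smooth and misses $A$.

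Take the double covers of $P$ branched along $A+\Delta_t$. The central one has $\hat S$ as a crepant resolution, so it has only rational double points. Contract the $(-1)$-curves over $A$ and pass to canonical models. This gives a deformation of $(X,i)$ whose general member has $W=P$.

**Step 2: such a pair deforms to an ample pair.** By Lemma 4 and (D3), it suffices to smooth the singularities of $X$ locally and equivariantly. This is clear for two points exchanged by $i$.

At a fixed singular point, write $X=\{f=0\}\subset\mathbb C^3$, with $i$ diagonal and $i^*f=\pm f$. If $i^*f=f$, use $f=t$.

Otherwise let $x_1,\dots,x_k$ be the anti-invariant coordinates. Then $f\in(x_1,\dots,x_k)$, and $k\ge2$ because the germ is irreducible and singular. Use
$$f+t_1x_1+\dots+t_kx_k=0.$$
For general small $t$ this is smooth away from the fixed subspace $\Lambda$, by Bertini. A singular point $p\in\Lambda$ would satisfy $t_j=-\partial_jf(p)$ for all $j\le k$. Since $\dim\Lambda=3-k<k$, there is no such point for general $t$. ∎

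## 5. Ample pairs

For an ample pair, the $A_j$ are the only curves on $W$ orthogonal to $H$. So $W=P$, and Proposition 3 applies to $W$ itself.

**Lemma 6.** For an ample pair, $H^1(W,\Delta)=H^2(W,\Delta)=0$.

*Proof.* Since $W$ is rational, $H^2(W,\Delta)=0$, and $H^1(W,\Delta)=H^1(\mathcal O_\Delta(\Delta))$ is dual to $H^0(K|_\Delta)$. It suffices to show that $KC<0$ for every component $C$ of $\Delta$.

We have $C^2=2HC-2KC$, and $HC$ is a positive integer by (1). If $KC=0$, then $C^2>0$. This contradicts Hodge, as $K^2\ge0$ and $K\not\equiv0$.

If $KC>0$, then $C$ is a component of a divisor $Z\in|-K|$, and $C\ne Z$ because $KZ\le0$. So $h^0(K+C)=0$ and $C$ is rational. Adjunction gives $KC=2HC+2$. As $N$ is nef,
$$6\le4HC+2=NC\le NZ=4+\tau-K^2.$$
Only type VI satisfies this. There $N=4F$, which contradicts $NC\equiv2\pmod4$. ∎

Define the *standard* surfaces $(W,A)$ of each type as the following blow-ups.

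- **I.** $\mathbb P^2$ at eight distinct points.
- **II.** $Q$ at eight points in distinct fibres.
- **III.** The quintic del Pezzo surface at two points, and then at a tangent direction at each. The $A_j$ are the two exceptional $(-2)$-curves.
- **IV.** $Q$ at five points in distinct fibres, and then at the direction of the fibre at the fifth. That fibre becomes $A_1+2E+A_2$.
- **V.** $Q$ at the vertices of a quadrilateral of lines, whose strict transform is $A$.
- **VI.** $Q$ at two points on each of four fibres, whose strict transform is $A$.

In each case the centres are parametrized by an irreducible rational variety.

**Lemma 7.** For an ample pair, $(W,A)$ is standard, except that in types II, IV and VI the surface $Q$ may be replaced by $\mathbb F_n$ with $n$ even.

*Proof.* *Type I.* Here $-K$ is ample and $K^2=1$.

*Type III.* A curve other than the $A_j$ that is orthogonal to $N$ has negative square and negative canonical degree. So it is a $(-1)$-curve. Hence $P_1$ has no $(-2)$-curves, and the exceptional locus of $\sigma$ consists of the disjoint chains $A_1+E_2$ and $A_2+E_4$.

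*Type V.* The quotient $S/i$ is a quartic del Pezzo surface with four nodes, and $A$ is divisible by 2. The double cover branched at the nodes is a smooth del Pezzo surface of degree 8, with an involution that has finitely many fixed points. It is not $\mathbb F_1$, because every involution of $\mathbb P^2$ fixes a line. So it is $Q$, and the involution is $(x,y)\mapsto(-x,-y)$ in suitable coordinates. These properties therefore determine $(W,A)$.

The standard surface V has the same properties. Indeed, $A$ is divisible by 2, and $-K$ is the sum of $A$ and the four exceptional curves. This divisor is nef with affine complement, and is orthogonal only to the $A_j$.

*Types II, IV, VI.* The $A_j$ lie in fibres of the ruling, and every other fibre component has negative canonical degree. So a reducible fibre consists of some $A_j$ and of $(-1)$-curves of total multiplicity 2. Since the $A_j$ are disjoint, it is one of
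$$E+E',\qquad A_j+2E+A_k,\qquad E+A_j+E'.$$
In types II and IV we have $HE=1$, and (1) excludes the third shape. In type VI we have $HE=\frac12$, and only the third shape occurs. Contracting to some $\mathbb F_n$ gives the stated configurations, the number of centres being $8-K^2$.

In types II and IV, exchanging the contracted component of one fibre $E+E'$ changes the parity of $n$. In type VI, $L$ descends to $\mathbb F_n$ with $LF=1$ and $L^2=2$, so $n$ is even. ∎

**Lemma 8.** Each type contains an ample pair with $(W,A)$ standard and $R$ ample.

*Proof.* Take a standard surface whose centres all lie on a smooth anticanonical curve. In type I take a del Pezzo surface. In IV use a fibre tangent to a smooth $(2,2)$-curve, in V a general $(2,2)$-curve through the vertices, and in VI cut a smooth $(2,2)$-curve with four fibres. The strict transform $Z\in|-K|$ is an elliptic curve with $Z^2\ge0$, so it is nef.

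Define $H$ and the class $\Delta$ by Proposition 3. Direct computation gives $H^2=4$, $HA_j=0$ and $KH=-2-\tau/2$. The class $L=H-\frac12A$ is integral. It is $E_2+E_4-K$ in III, $E-K$ in IV, and the pull-back of $\mathcal O_Q(1,1)$ in V and VI.

In every row, $2H=D+aZ$ with $|D|$ free and $a>0$. So $H$ is nef. A curve orthogonal to $H$ is orthogonal to both $D$ and $K$, and by construction it is one of the $A_j$.

The system $|\Delta|=|D+(a+2)Z|$ is free away from $Z$. It is free along $Z$ because $H^1(\Delta-Z)=H^1(K+\Delta)=0$ and $\Delta Z\ge4$. So a general $\Delta$ is smooth and misses $A$.

Take the double cover branched along $A+\Delta$, and contract the $(-1)$-curves over $A$. The resulting surface has $K_S$ ample, $K_S^2=8$ and $\chi=5$. Vanishing gives $q=h^1(-\delta)=0$. Finally, $\epsilon^*R\equiv\pi^*(H+Z)$, so $R$ is ample. ∎

**Proposition 9.** The space $\mathfrak N$ has six connected components $\mathfrak N_{\rm I},\dots,\mathfrak N_{\rm VI}$. They are irreducible and unirational, of dimensions $29,28,32,33,38,34$.

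*Proof.* Fix a type. Over the open set of standard configurations where $H^1(\Delta)=H^2(\Delta)=0$, the spaces $H^0(\Delta)$ form a vector bundle. The sections that define ample pairs form an open subset of it, nonempty by Lemma 8. The closure of its image in $\mathfrak N$ is irreducible and unirational.

This closure contains every ample pair of the given type. Indeed, for even $n$ the ruled surface $\mathbb F_n$ deforms to $Q$. The centres in Lemma 7 move with it, and $\Delta$ follows by Lemma 6. By Proposition 5, the six closures cover $\mathfrak N$.

Put $\mu(X,i)=-\chi(X,\Omega^1_X\otimes\omega_X)^+$. In a flat family of reduced local complete intersections, the relative conormal sequence shows that the sheaf of relative differentials is flat. Hence $\mu$ is locally constant on $\mathfrak N$.

For an ample pair, Serre duality and Lemma 4 give $\mu=h^1(T_S)^+$. By (D3), this is the local dimension of $\mathfrak N$. Blowing up the isolated fixed points does not change $\chi(T)^+$, since their tangent spaces are anti-invariant. Therefore
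$$\begin{aligned}\mu&=-\chi(T_W(-\log B))=-\chi(T_W)+\chi(\mathcal O_B(B))\\&=(10-2K^2)-\tau+\tfrac12\Delta(\Delta-K).\end{aligned}$$
Substituting $\Delta=2H-2K$ gives
$$\boxed{\mu=28+\tfrac32\tau+K_W^2.}\tag{4}$$
The six values are $29,28,32,33,38,34$. They are distinct, so the six closures are disjoint. ∎

We define the six families of the theorem as the images of these components in $\mathfrak M$. By (D1) they are closed, irreducible and unirational, and have the same dimensions. Pushing $A+\Delta$ down from the standard surfaces gives the table in §1.

## 6. Proof of parts 3 and 5

By (D1), it suffices to study the topology of the pairs in Lemma 8.

**Fundamental groups.** Let $S^\circ$ be $S$ minus the isolated fixed points, and let $U\to S^\circ$ be its universal cover. Since $R$ is ample, its preimage in $U$ is connected, by Lefschetz. So $i$ has a unique lift fixing that preimage pointwise. By uniqueness, this lift is an involution commuting with the deck group. Dividing by it gives a connected unramified Galois cover of $S^\circ/i=W\setminus A$ with group $\pi_1(S)$. Thus $\pi_1(S)$ is a quotient of $\pi_1(W\setminus A)$.

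Since $W$ is simply connected, $\pi_1(W\setminus A)$ is normally generated by loops around the $A_j$. So it is trivial in types I and II.

In types III, IV and VI, each $A_j$ meets a smooth rational curve $C$ with $CA=CA_j=1$. In III and VI take an exceptional curve. In IV take the strict transform of a $(1,0)$-line, either general or through the fifth point. Since $C\setminus A\cong\mathbb C$, the loop around $A_j$ is trivial. So $S$ is simply connected in these three types as well.

In type V, the proof of Lemma 7 gives $\pi_1(W\setminus A)=\mathbb Z/2$. The double cover of $W$ branched along $A$ induces an étale double cover of $S$, which is connected because $\Delta\ne0$. So $\pi_1(S)=\mathbb Z/2$.

**Divisibility of $K_S$.** In type I, $K_S=2\pi^*(-K)$. In types III, IV and VI, the curves $C$ above give divisors on $S$ of canonical degree $2HC$, which is odd by (1).

In type II, suppose $K_S=2\Theta$. Since $\operatorname{Pic}S$ is torsion-free, $\Theta$ is $i$-invariant. Linearize it so that $i$ acts trivially on its fibres over the connected curve $R$. Then $\Theta$ descends to $W$, so $H$ is divisible by 2. This contradicts $HE=1$ for an exceptional curve $E$.

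**Conclusion.** The surfaces in $\mathcal M_0^{\rm div}$ are simply connected with even intersection form. Those in $\mathcal M_4^{\rm DV}$ are not simply connected. All the others are simply connected with odd intersection form of signature $(9,41)$, so they are mutually homeomorphic by Freedman's theorem. This proves part 5.

By $(\ast)$, a surface lying in two families would lie in both $\mathcal M_0^{\rm div}$ and $\mathcal M_0$. Here we use that $\tau$ is locally constant on $\mathfrak N$, by the last formula in (2). Part 5 excludes this, which completes part 3. ∎

## 7. Proof of part 4

The first four families have dimension less than 34, so by (D2) they are not components.

Take an ample pair of type V or VI with $(W,A)$ standard. Its family has dimension $34+K_W^2$, and $h^1(T_S)=34+h^2(T_S)$. By (D2), it suffices to prove $h^2(T_S)\le K_W^2$.

Lemma 4 and the decomposition in §4 give
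$$h^2(T_S)\le h^0(\Omega_W^1(K+\delta))=h^0(\Omega^1_W(L+A)).$$
Since $(L+A)A_j=-1$, the sheaf $\Omega^1_{A_j}(L+A)$ has no sections. So every section of $\Omega^1_W(L+A)$ lies in $\Omega^1_W(\log A)(L)$.

Let $\ell\subset Q$ be the union of the four lines underlying $A$. Our sections are then sections of $\Omega^1_Q(\log\ell)(1,1)$ whose pull-backs have zero residue along every exceptional curve.

*Type V.* The sections are $a\,dx/x+b\,dy/y$ with $a,b\in H^0(\mathcal O_Q(1,1))$, a space of dimension 8. The conditions $a\pm b=0$ at the four vertices are independent. This leaves dimension $4=K_W^2$.

*Type VI.* Here $\Omega^1_Q(\log\ell)(1,1)=\mathcal O(1,3)\oplus\mathcal O(-1,1)$. The conditions say that a form of type $(1,3)$ vanishes at two points on each of four fibres. It then vanishes on all four fibres, so it is zero. This leaves dimension $0=K_W^2$.

This completes the proof of the theorem. ∎

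## 8. Two complements on special members

**The family $\mathcal M_4^{(2)}$ consists of all the surfaces with a genus 2 pencil.** A pair with $\tau=4$ lies in $\mathfrak N_{\rm V}$ or $\mathfrak N_{\rm VI}$. If its model has type V, then $A$ is divisible by 2. So $\pi_1(S)\neq1$ as in §6, and the pair lies in $\mathfrak N_{\rm V}$.

If its model has type VI, a $(-1)$-curve in a fibre gives a divisor of odd canonical degree on $S$. This cannot happen on $\mathfrak N_{\rm V}$. Indeed, on the standard surface V, five consecutive boundary curves give
$$H=-K\sim A_1+2E+2A_2+2E'+A_3.$$
So $K_S$ is divisible by 2 modulo torsion, a property preserved by deformation.

Thus $\mathfrak N_{\rm VI}$ consists exactly of the pairs of type VI. These have a genus 2 pencil, since $BF=6$.

Conversely, a genus 2 pencil on $S$ has no base points, by Hodge, and its hyperelliptic involution defines a pair. The image $F'\subset W$ of a general fibre satisfies $(K_W+2H)F'=0$. Now $K_W+2H$ is the pull-back of the nef divisor $N$ on $P$ plus an effective divisor. Hence that pull-back is orthogonal to $F'$, and $N^2=0$ by Hodge. By (3), the type is VI.

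**Why the families are defined as closures.** Blow up eight general points on a smooth $(2,1)$-curve in $Q$, and let $C$ be its strict transform. Then $C^2=-4$ and $-K=C+F$. Put $H=F-K=C+2F$, so that $HC=0$. The sequence
$$0\to\mathcal O(2F)\to\mathcal O(H)\to\mathcal O_C\to0$$
shows that $|H|$ is free, $h^0(H)=4$ and $h^1(H)=0$.

For general $\Delta'\in|3H|$, the double cover branched along $C+\Delta'$ is minimal, with $K_S^2=8$, $p_g=4$ and $q=0$. It has type II, and its branch curve on $Q$ has type $(8,10)$ with eight quadruple points.

However, $C$ is a branch component, so $K_S=\pi^*C+2\pi^*F$ is divisible by 2. The surface therefore lies in $\mathcal M_0^{\rm div}$. So part 5 would fail if $\mathcal M_0$ were taken to contain every double cover fitting row II.
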